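\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}{Definition}[section]

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Pois}{\mathrm{Pois}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Phase transitions in semirandom broadcasting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the phase transition for reconstructing the root of a broadcast
process on a tree of large degree $d$, with edge correlation $\theta$,
when an adversary may tamper slightly with the data.

In the model of Hopkins and Li, the adversary controls an arbitrarily small
random fraction of the leaves. We show that the transition is at
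$d\theta^2=\log(2d/\pi)+o(1)$. In the model of Moitra, Perry and Wein, the
adversary may only remove edges that carry a mutation. We show that the
transition is at $d\theta^2=\log d+O(1)$. Hence the logarithmic factor that
separates the known algorithms from the Kesten--Stigum bound $d\theta^2=1$ is
necessary in both models. In the first model we also show that the
Kesten--Stigum bound is not attained for any $d\ge2$.

The proofs show that recursive majority has nearly the smallest influence
among all functions correlated with the root. As an application we locate the
transition from logarithmic to at least polynomial sample complexity for
phylogenies with adversarial errors.
\end{abstract}
\maketitle

\section{Introduction}

In the broadcast process a bit is copied, with errors, from the root of a tree
to its leaves. The process describes the evolution of a binary character, and
it is also the local limit of the sparse stochastic block model. This paper
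asks when the root can be inferred from data that an adversary has slightly
altered.

Without an adversary the answer is classical. If vertices have $d$ children and
the correlation across an edge is $\theta$, then deep leaves carry information
on the root exactly when $d\theta^2>1$ \cite{KS,BRZ,EKPS}. Mossel
\cite{M98,M04} showed that this Kesten--Stigum bound is reached by taking
majorities recursively over blocks of levels. In \cite{M04} he treated each
reconstructed vertex as a new noisy leaf and controlled the recursion through
the derivative of a single majority step. This led to a phase transition for
the reconstruction of phylogenies.

We use the same recursion and the same derivative to study adversarial errors.
It turns out that this derivative limits every estimator, and not only
recursive majority.

\subsection{Definitions}
Let $T$ be a finite tree with root $o$ and depth at most $t$, and let $L_j$ be
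the set of vertices at distance $j$ from $o$. We reserve the word {\em leaf}
for the vertices of $L_t$. The vertices of $L_{t-h}$ have {\em height} $h$.
Logarithms are natural.

Fix $0<\theta<1$, and put
\[
p=\frac{1+\theta}{2},\qquad q=\frac{1-\theta}{2}.
\]
In the {\em broadcast process} the spin $\sigma_o$ is uniform in $\{\pm1\}$.
Independently for all edges, a child takes the spin of its parent with
probability $p$, and the opposite spin (a {\em mutation}) with probability $q$.
We write $\E^{\pm}$ for expectation given $\sigma_o=\pm1$.

\begin{Definition}[The corruption model \cite{HL}]
Let $T$ be the $d$-ary tree of depth $t$. Each leaf is {\em exposed} with
probability $\rho$, independently of everything else. An adversary sees the
spins and the exposed set, and may change the spins of exposed leaves. The data
are the resulting spins of the leaves. The exposed set is not part of the data.
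\end{Definition}

\begin{Definition}[The cutting model \cite{MPW}]
Let $T$ be the first $t$ generations of a Galton--Watson tree with offspring
law $\Pois(d)$. An adversary sees the tree and the spins. It may remove any
edges that carry a mutation, together with the subtrees below them. The data
are the remaining unordered tree and the spins of its leaves.
\end{Definition}

\begin{Definition}
An {\em estimator} is a function $f$ of the data with values in $[-1,1]$; a
randomized guess of $\sigma_o$ is represented by its mean. The {\em advantage}
of $f$ is the infimum of $\E[\sigma_o f]$ over all randomized strategies of the
adversary. We write $\Adv_t$ for the supremum of the advantage over all
estimators, and $\Adv_t(\rho)$ in the corruption model.

The cutting model is {\em solvable} if $\liminf_t\Adv_t>0$. The corruption
model is {\em solvable} if $\liminf_t\Adv_t(\rho)>0$ for some $\rho>0$.
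\end{Definition}

Both adversaries appear to be weak. The first acts on an arbitrarily sparse set
which it does not choose. The second can only discard mutations.

\subsection{A question}
Moitra, Perry and Wein \cite{MPW} showed that cutting can destroy the
information on the root slightly above the Kesten--Stigum bound. They also
showed that recursive majority solves the cutting model when
$d\theta^2\ge(1+o(1))\log d$, and that it is optimal against a stronger
adversary, who may undo mutations throughout the tree.

Hopkins and Li \cite{HL} showed that in the corruption model belief propagation
approximates the posterior of the root when $d\theta^2$ exceeds a threshold of
order $\log d$ and $\rho$ is a small multiple of $\theta$.

In both models a gap of order $\log d$ was left open.

\begin{Question} \label{q:main}
Is the corruption model solvable whenever $d\theta^2>1$? Is there at least a
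constant $C$, independent of $d$, such that the corruption model or the cutting
model is solvable whenever $d\theta^2\ge C$?
\end{Question}

Related results suggest a positive answer. Independent noise at the leaves does
not move the threshold \cite{JM}, and does not even change the limiting
posterior \cite{MNS,YP}. In the stochastic block model, recovery remains
possible down to the Kesten--Stigum bound when a small constant fraction of the
edges is corrupted \cite{DDNS}; see \cite{HHMRS} for recent work on that
problem.

\subsection{Phase transition for the semirandom models}
We answer both parts of Question~\ref{q:main} in the negative. The first two
theorems locate the transition in the corruption model up to an additive
$o(1)$.

\begin{Theorem} \label{thm:upper}
For every $\eta>0$ and all sufficiently large $d$, if
\[
d\theta^2\ge\log(2d/\pi)+\eta,
\]
then there is $\rho>0$ for which the corruption model has the following
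properties.
\begin{itemize}
\item Recursive majority has advantage at least $1-\eta$ for all large $t$.
\item There are estimators $f_t$ such that
$\E\bigl|f_t-\E[\sigma_o\mid\sigma_{L_t}]\bigr|\to0$, uniformly over all
adversaries. Here $\sigma_{L_t}$ denotes the uncorrupted spins.
\end{itemize}
If $d\theta^2\ge(1+\eta)\log d$, one may take $\rho=c(\eta)\theta$.
\end{Theorem}

The matching impossibility statement is our main result.

\begin{Theorem} \label{thm:lower}
For every $\eta>0$ and all sufficiently large $d$, if
\[
d\theta^2\le\log(2d/\pi)-\eta,
\]
then in the corruption model, for all $t\ge1$ and $0<\rho\le1$,
\[
\Adv_t(\rho)\le\frac{5}{\rho}\,e^{-\eta t/3}.
\]
This holds even if the adversary does not see the spins of internal vertices.

Moreover, for every fixed $h$, the optimal advantage tends to $0$ against an
adversary who may flip at most one leaf below each vertex of height $h$.
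\end{Theorem}

In the range $1<d\theta^2\le\log(2d/\pi)-\eta$, the uncorrupted posterior mean
has correlation with $\sigma_o$ bounded away from $0$. Theorem~\ref{thm:lower}
therefore shows that no algorithm approximates it there.

For the cutting model we locate the transition in a window of width
$2-2\log2+o(1)$, which is less than $0.62$ for large $d$.

\begin{Theorem} \label{thm:cut}
For every $\eta>0$ and all sufficiently large $d$, the cutting model has the
following properties.
\begin{enumerate}
\item If $d\theta^2\le\log(2d/\pi)-\eta$, then $\Adv_t\to0$. This holds even if
only edges incident to $L_t$ may be removed.
\item If $d\theta^2\ge\log(d/2\pi)+2+\eta$, then $\Adv_t\ge1-\eta$ for all $t$.
\end{enumerate}
\end{Theorem}

The second part is the argument of \cite{MPW} with a sharper tail estimate. The
first part shows that their leading term $\log d$ cannot be improved by any
estimator.

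The failure of the Kesten--Stigum bound is not confined to large degrees.

\begin{Theorem} \label{thm:alld}
For every $d\ge2$ there is $\theta_d>d^{-1/2}$ such that, in the corruption
model, $\Adv_t(\rho)\to0$ for all $\theta<\theta_d$ and all $\rho>0$.
\end{Theorem}

We do not determine the exact threshold for any fixed $d$. For large $d$ we can
say how much corruption is tolerated below the transition.

\begin{Theorem} \label{thm:exponent}
Let $0<\alpha<1$ and $\eta>0$, let $d$ be sufficiently large, and let
$d\theta^2=\alpha\log d$. Write $n=d^t$, and let $\rho$ depend on $t$.
\begin{itemize}
\item If $\rho\ge n^{-(1-\alpha)/2+\eta}$, then $\Adv_t(\rho)\to0$.
\item If $\rho\le n^{-(1-\alpha)/2-\eta}$, then
$\liminf_t\Adv_t(\rho)\ge1-\eta$.
\end{itemize}
\end{Theorem}

Finally, consider the $d$-ary tree of depth $t$ with an unknown labeling of its
$n=d^t$ leaves. We observe $k$ independent copies of the broadcast process,
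called characters, at the leaves. Each of the $nk$ entries is exposed
independently with probability $\rho$, and an adversary may change the exposed
entries. For $\rho=0$, the tree is recovered from $O(\log n)$ characters as
soon as $d\theta^2>1$ \cite{M04}. Any $\rho>0$ moves this transition.

\begin{Theorem} \label{thm:phylo}
Let $\eta>0$, let $d$ be sufficiently large, and let $\theta$ be known.
\begin{enumerate}
\item If $d\theta^2\ge\log(2d/\pi)+\eta$, then there are $\rho>0$ and $C$ such
that $C\log n$ characters suffice to recover the labeled tree with probability
at least $1-1/n$, against every adversary.
\item If $d\theta^2\le\log(2d/\pi)-\eta$, then for every $\rho>0$, recovery
with probability at least $2/3$ requires $n^{\Omega(1)}$ characters.
\end{enumerate}
\end{Theorem}

\subsection{Majority and influences}
For odd $b$, let $M(y)$ be the mean of the majority of $b$ independent $\pm1$
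variables of mean $y$. The derivative with respect to the mean of one input is
the probability that the other inputs are tied. Hence
\begin{equation} \label{eq:Mprime}
M'(y)=a(b)(1-y^2)^{(b-1)/2},\qquad
a(b)=b\,2^{1-b}\binom{b-1}{(b-1)/2}\sim\sqrt{2b/\pi}.
\end{equation}
The constant $a(b)=M'(0)$ is the one used in \cite{M04} to show that a weak
signal is amplified. We evaluate the derivative where the signal is strong.
If the children of a vertex are estimated well, their estimates have mean close
to $\pm\theta$. The probability that the adversary controls an estimate is then
multiplied at each level by about
\[
M'(\theta)\approx\sqrt{2d/\pi}\;e^{-d\theta^2/2}.
\]
This factor equals $1$ when $d\theta^2=\log(2d/\pi)$.

The new ingredient is a converse, Theorem~\ref{thm:infl}. It says that the
total influence of {\em any} function is at least about $M'(\theta)^t$ times
its correlation with the root. We then show that an adversary can use up this
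influence.

Two familiar ideas enter the proofs. Functional inequalities on trees are often
proved one level at a time, as for the variance and the entropy in \cite{MSW}.
The principle that influence lets a small coalition control a function goes
back to \cite{BL,KKL}, and we apply it through the Margulis--Russo formula
\cite{Russo}.

\subsection{Paper outline}
Section~\ref{sec:maj} analyzes recursive majority and contains the positive
results on root reconstruction. Section~\ref{sec:infl} proves the influence
inequality, and Section~\ref{sec:adv} turns it into a strategy for the
adversary. Section~\ref{sec:lower} deduces the impossibility results for large
$d$, and Section~\ref{sec:small} proves Theorem~\ref{thm:alld}.
Theorem~\ref{thm:phylo} is proved in Section~\ref{sec:phylo}.

\section{Recursive majority above the threshold} \label{sec:maj}

We begin with the corruption model. Let $b$ be the largest odd integer not
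exceeding $d$, and let $M$ be as in (\ref{eq:Mprime}).

\begin{Definition} \label{def:maj}
Given values at the leaves, {\em recursive majority} assigns to each internal
vertex the majority of the values of its first $b$ children. We denote the
value at $v$ by
\begin{itemize}
\item $Y_v$, if the leaves carry their true spins;
\item $\widehat Y_v$, if they carry the corrupted spins;
\item $Y_v^{\downarrow}$ or $Y_v^{\uparrow}$, if all exposed leaves are set to
$-1$ or to $+1$ respectively.
\end{itemize}
We call $v$ {\em undecided} if $Y_v^{\downarrow}\ne Y_v^{\uparrow}$. For $v$ of
height $h$, let
\[
m_h=\E[\sigma_vY_v],\qquad r_h=\P[v\text{ is undecided}].
\]
\end{Definition}

By monotonicity, $Y_v$ and $\widehat Y_v$ lie between $Y_v^{\downarrow}$ and
$Y_v^{\uparrow}$. So $\widehat Y_v=Y_v$ unless $v$ is undecided, and the
advantage of $\widehat Y_o$ is at least $m_t-2r_t$.

As in \cite{M04}, the variable $\sigma_vY_v$ depends only on the positions of
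the mutations below $v$. Thus $(Y_v)_{v\in L_\ell}$ is obtained from
$\sigma_{L_\ell}$ by independent flips, with correlation $m_{t-\ell}$.

\begin{Lemma} \label{lem:maj}
Let $\alpha>0$, let $d$ be sufficiently large, and suppose that
$d\theta^2\ge\alpha\log d$. Put $\eps=d^{-\alpha/8}$, let $0<r\le\theta/4$, and
put
\[
\lambda=M'\bigl((1-\eps)\theta-2r\bigr).
\]
If $\rho\max\{1,\lambda^t\}\le r$, then $m_h\ge1-\eps$ and
$r_h\le\lambda^h\rho$ for all $h\le t$.
\end{Lemma}

\begin{proof}
We have $m_0=1$ and $r_0=\rho$. Assume both bounds for some $h<t$. Hoeffding's
inequality gives
\[
1-m_{h+1}=1-M(\theta m_h)\le2e^{-b\theta^2m_h^2/2}\le2d^{-\alpha/4}\le\eps.
\]

By symmetry, the probability that a vertex is undecided does not depend on its
spin. Let $v$ have height $h+1$, and condition on $\sigma_v=1$. The values
$Y^{\downarrow}$ of its children are i.i.d., with some mean $y^{\downarrow}$,
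and the values $Y^{\uparrow}$ are i.i.d., with some mean $y^{\uparrow}$. These
means satisfy
\[
y^{\uparrow}-y^{\downarrow}=2r_h,\qquad y^{\uparrow}\ge\theta m_h.
\]
Since $r_h\le r$, we get $y^{\downarrow}\ge(1-\eps)\theta-2r\ge0$. The function
$M'$ is decreasing on $[0,1]$, so
\[
2r_{h+1}=M(y^{\uparrow})-M(y^{\downarrow})\le2\lambda r_h. \qedhere
\]
\end{proof}

For $r=\eps\theta$, the number $\lambda=M'((1-3\eps)\theta)$ is decreasing in
$\theta$. If $d\theta^2=O(\log d)$, then (\ref{eq:Mprime}) gives
\begin{equation} \label{eq:lambda}
\lambda\le(1+o(1))\sqrt{2d/\pi}\;e^{-d\theta^2/2}\qquad(d\to\infty).
\end{equation}

To approximate the posterior we use the following known result.

\begin{Lemma}[\cite{MNS}; see also \cite{YP}] \label{lem:mns}
There is an absolute constant $C$ with the following property. On the $d$-ary
tree, let $X_\ell=\E[\sigma_o\mid\sigma_{L_\ell}]$. Let $\widetilde X_\ell$ be
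the posterior mean of $\sigma_o$ when each spin in $L_\ell$ is observed after
an independent flip with probability $1/4$. If $d\theta^2\ge C$, then
$\E[X_\ell^2]-\E[\widetilde X_\ell^2]\to0$ as $\ell\to\infty$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply Lemma~\ref{lem:maj} with $\alpha=1/2$ and $\rho=r=\eps\theta$. By
(\ref{eq:lambda}) and monotonicity in $\theta$, we have $\lambda<1$. If
$d\theta^2\ge(1+\eta)\log d$, we may instead take $\rho=r=c\theta$, where
$0<c\le1/4$ satisfies $(1-3c)^2(1+\eta)>1$. Then again $\lambda<1$ for large
$d$. In both cases $m_t\ge1-\eps$ and $r_t\to0$, which proves the first
assertion.

For the second, fix $\ell$ and let $Z=\E[\sigma_o\mid(Y_v)_{v\in L_\ell}]$.
Let $f_t$ be the same function evaluated at $(\widehat Y_v)_{v\in L_\ell}$. For
every adversary,
\[
\P[f_t\ne Z]\le d^\ell r_{t-\ell}\to0\qquad(t\to\infty).
\]
The $Y_v$ are functions of $\sigma_{L_t}$, so
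$\E[(X_t-Z)^2]=\E[X_t^2]-\E[Z^2]$. The Markov property gives
$\E[X_t^2]\le\E[X_\ell^2]$. Since $m_{t-\ell}\ge1/2$, the observations in
Lemma~\ref{lem:mns} can be obtained from the $Y_v$ by further independent
flips. Hence $\E[Z^2]\ge\E[\widetilde X_\ell^2]$, and
\[
\E[(X_t-Z)^2]\le\E[X_\ell^2]-\E[\widetilde X_\ell^2].
\]
Now let $\ell$ tend to infinity sufficiently slowly with $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}, part (2)]
We follow \cite{MPW}. Give each remaining vertex of positive height the sign of
the sum of the values of its remaining children, with value $0$ if the sum is
$0$. Leaves are given their spins.

In the uncut tree, call every leaf {\em safe}. Call any other vertex safe if
more than half of its children are safe and share its spin. The edges to such
children cannot be removed. By induction, every safe vertex that remains
receives its own spin. So the advantage is at least $1-2e_t$, where $e_h$ is
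the probability that a vertex of height $h$ is not safe.

We have $e_0=0$ and $e_{h+1}=\Psi\bigl((1+\theta)(1-e_h)-1\bigr)$, where
\[
\Psi(y)=\P[U\le V],\qquad U\sim\Pois\Bigl(\frac{d(1+y)}2\Bigr),\quad
V\sim\Pois\Bigl(\frac{d(1-y)}2\Bigr),
\]
and $U,V$ are independent. The function $\Psi$ is decreasing.

For $0<y<1$, put $d'=d\sqrt{1-y^2}$ and $R=\sqrt{(1-y)/(1+y)}$. Let $U',V'$ be
independent $\Pois(d'/2)$ variables. Comparing the Poisson weights, and then
using Fourier inversion, we obtain
\[
\P[V-U=j]=e^{d'-d}R^j\,\P[V'-U'=j]
\le\frac{e^{-dy^2/2}R^j}{2\pi}\int_{-\pi}^{\pi}e^{-d'(1-\cos z)}\,dz.
\]
Summing over $j\ge0$ shows that, as $d\to\infty$ and $y\to0$,
\begin{equation} \label{eq:skellam}
\Psi(y)\le(1+o(1))\frac{e^{-dy^2/2}}{y\sqrt{2\pi d}}.
\end{equation}

Define $\theta_0>0$ by $d\theta_0^2=\log(d/2\pi)+2+\eta$. Put
$\delta=1/(d\theta_0)$ and $y_0=\theta_0-(1+\theta_0)\delta$. Then
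$y_0\sim\theta_0$ and $dy_0^2\ge\log(d/2\pi)+\eta-o(1)$. By (\ref{eq:skellam}),
\[
\Psi(y_0)\le(1+o(1))e^{-\eta/2}\delta\le\delta
\]
for large $d$. Since $\theta\ge\theta_0$, the bound $e_h\le\delta$ implies
$e_{h+1}\le\Psi(y_0)\le\delta$. Finally, $\delta\to0$ as $d\to\infty$.
\end{proof}

\section{An influence inequality on trees} \label{sec:infl}

There is no adversary in this section. The tree $T$ is any finite rooted tree
of depth at most $t$.

\begin{Definition}
For a function $f$ of $\pm1$ variables, let $s^{x+}$ and $s^{x-}$ be the
configuration $s$ with coordinate $x$ set to $+1$ and $-1$, and put
$D_xf(s)=f(s^{x+})-f(s^{x-})$. For $f:\{\pm1\}^{L_t}\to\mathbb R$, let
\[
I^{\pm}(f)=\sum_{x\in L_t}\E^{\pm}|D_xf|,\qquad
I(f)=\frac{I^+(f)+I^-(f)}2=\sum_{x\in L_t}\E|D_xf|.
\]
We call $I(f)$ the {\em total influence} of $f$.
\end{Definition}

For an integer $d\ge1$, put
\begin{align*}
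\varphi_k&=\int_{-\theta}^{\theta}(1+u)^k(1-u)^{d-1-k}\,du
&&(0\le k\le d-1),\\
w_k&=(1+\theta)^k(1-\theta)^{d-k}+(1-\theta)^k(1+\theta)^{d-k}
&&(0\le k\le d),
\end{align*}
and
\begin{equation} \label{eq:kstar}
\kappa^*(d)=\max_{0\le k\le d-1}\frac{\varphi_k}{\min\{w_k,w_{k+1}\}}.
\end{equation}

\begin{Theorem} \label{thm:infl}
Let $d_v$ be the number of children of $v$, and let
\[
K(T)=\max_{x\in L_t}\prod_{v}\kappa^*(d_v),
\]
where $v$ runs over the proper ancestors of $x$. Put $K(T)=0$ if $L_t$ is
empty. Then every $f:\{\pm1\}^{L_t}\to\mathbb R$ satisfies
\[
|\E^+f-\E^-f|\le K(T)\,I(f).
\]
\end{Theorem}

\begin{proof}
We use induction on $t$. If $L_t$ is empty, then $f$ is constant. If $t=0$,
both sides equal $|f(1)-f(-1)|$.

Otherwise, let the root have $d$ children, with subtrees $T_1,\ldots,T_d$. Put
$K'=\max_iK(T_i)$, so that $K(T)=\kappa^*(d)K'$. For $s\in\{\pm1\}^d$, define
\[
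g(s)=\E[f\mid\sigma_{L_1}=s],\qquad
J_i(s)=\sum_{x\in L_t\cap T_i}\E\bigl[\,|D_xf|\bigm|\sigma_{L_1}=s\bigr].
\]
Given $\sigma_{L_1}$, the subtrees are independent. Fix the leaves outside
$T_i$, apply the induction hypothesis in $T_i$, and average over the fixed
leaves. This gives
\begin{equation} \label{eq:child}
|D_ig(s)|\le\frac{K'}2\bigl(J_i(s^{i+})+J_i(s^{i-})\bigr).
\end{equation}

Let $G(u)$ be the mean of $g$ when its arguments are independent with mean $u$.
Then $\E^{\pm}f=G(\pm\theta)$, and
\[
G'(u)=\frac12\sum_{i=1}^d\sum_{s_{-i}}D_ig(s)\prod_{j\ne i}\frac{1+us_j}2,
\]
where $s_{-i}=(s_j)_{j\ne i}$. Write $k=k(s_{-i})$ for the number of entries of
$s_{-i}$ equal to $+1$. Integrating from $-\theta$ to $\theta$ gives
\begin{equation} \label{eq:identity}
\E^+f-\E^-f=2^{-d}\sum_{i=1}^d\sum_{s_{-i}}\varphi_k\,D_ig(s).
\end{equation}

The unconditional law $\nu$ of $\sigma_{L_1}$ satisfies
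$\nu(s^{i-})=2^{-d-1}w_k$ and $\nu(s^{i+})=2^{-d-1}w_{k+1}$. By
(\ref{eq:kstar}), $2^{-d-1}\varphi_k$ is at most $\kappa^*(d)$ times each of
these numbers. Substituting (\ref{eq:child}) in (\ref{eq:identity}), we obtain
\[
|\E^+f-\E^-f|\le\kappa^*(d)K'\sum_{i=1}^d\sum_s\nu(s)J_i(s)=K(T)\,I(f).
\qedhere
\]
\end{proof}

Next we estimate the constant. For real $d\ge1$, let
\begin{equation} \label{eq:kappa}
\kappa(d)=\frac1{1-\theta}\int_0^\theta
\Bigl(\frac{1-u^2}{1-\theta^2}\Bigr)^{(d-1)/2}du.
\end{equation}
This quantity is increasing in $d$ and in $\theta$.

\begin{Lemma} \label{lem:kappa}
For all integers $d\ge1$, we have $\kappa^*(d)\le\kappa(d)$. If $d\to\infty$
and $d\theta^2=O(\log d)$, then
\begin{equation} \label{eq:kasym}
\kappa(d)\le(1+o(1))\sqrt{\frac{\pi}{2d}}\;e^{d\theta^2/2}.
\end{equation}
In particular, if $d\theta^2\le\log(2d/\pi)-\eta$ and $d$ is large in terms of
$\eta$, then $\kappa(d)\le e^{-\eta/3}$.
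\end{Lemma}

\begin{proof}
Fix $k$, put $j=d-1-k$, and let
\begin{align*}
W(u)&=(1+u)^k(1-u)^j+(1-u)^k(1+u)^j\\
&=2(1-u^2)^{(d-1)/2}\cosh\bigl((k-j)\artanh u\bigr).
\end{align*}
Then $\varphi_k=\int_0^\theta W(u)\,du$, and both $w_k$ and $w_{k+1}$ are at
least $(1-\theta)W(\theta)$. The hyperbolic cosine above is nondecreasing in
$u\in[0,\theta]$. This proves $\kappa^*(d)\le\kappa(d)$.

For (\ref{eq:kasym}), note that
\[
\int_0^\theta(1-u^2)^{(d-1)/2}du\le\int_0^\infty e^{-(d-1)u^2/2}du
=\sqrt{\frac{\pi}{2(d-1)}}.
\]
Moreover, $\theta\to0$ and $d\theta^4\to0$, so
$(1-\theta)^{-1}(1-\theta^2)^{-(d-1)/2}\sim e^{d\theta^2/2}$.
\end{proof}

The bounds (\ref{eq:lambda}) and (\ref{eq:kasym}) are reciprocal up to a factor
$1+o(1)$. This is the sense in which recursive majority has the least possible
influence.

On a Galton--Watson tree, $K(T)$ is a maximum over exponentially many paths.
The next lemma shows that this does not change the threshold.

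\begin{Lemma} \label{lem:gw}
Let $\eta>0$, let $d$ be sufficiently large, and let
$d\theta^2\le\log(2d/\pi)-\eta$. Let $T$ be the first $t$ generations of a
$\Pois(d)$ Galton--Watson tree. There is $\beta<1$, independent of $t$, such
that
\[
\P[K(T)>\beta^t]\le(3/4)^t.
\]
\end{Lemma}

\begin{proof}
Let $N\sim\Pois(d)$. Put $m=\lceil\log^2d\rceil$ and
$z=-(m/2)\log(1-\theta^2)$, so that $z=O(\log^3d/d)$. By (\ref{eq:kappa}), for
all $j\ge1$,
\[
\kappa(j)^m\le\kappa(d)^m\max\{1,e^{z(j-d)}\}.
\]
Since $dz^2\to0$, we have
\[
\E[Ne^{z(N-d)}]=d\exp\bigl(z+d(e^z-1-z)\bigr)\le2d
\]
for large $d$. By Lemma~\ref{lem:kappa},
\[
\sum_{j\ge1}\P[N=j]\,j\,\kappa(j)^m\le3d\,e^{-\eta m/3}\le\frac12.
\]
By the branching property, the $t$-th power of the left side is the expectation
of $\sum_{x\in L_t}\prod_v\kappa(d_v)^m$. Hence $\E[K(T)^m]\le2^{-t}$. Take
$\beta=(2/3)^{1/m}$ and apply Markov's inequality.
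\end{proof}

\section{From influences to adversaries} \label{sec:adv}

We treat all our adversaries at once. Each of them chooses, at every vertex of
one level, a symbol from a random menu.

\begin{Definition} \label{def:local}
A {\em local adversary} is given by a countable set $\Omega$ of symbols and two
laws $Q_+,Q_-$ on pairs $(A,\omega)$. Here the {\em menu} $A$ is a finite
subset of $\Omega$, and the {\em default} $\omega$ is an element of $A$.

Given the spins, each leaf $x$ receives an independent pair $(A_x,\omega_x)$
with law $Q_{\sigma_x}$. The adversary sees these pairs and chooses
$\xi_x\in A_x$ for every $x$. The data are $\xi=(\xi_x)_{x\in L_t}$.

For $H:\Omega\to[-1,1]$, define the {\em gains}
\[
\gamma_{\pm}(H)=Q_{\pm}\Bigl[H(\omega)-\min_{a\in A}H(a)\Bigr],\qquad
\gamma(H)=\gamma_+(H)+\gamma_-(H),
\]
where $Q_\pm[\,\cdot\,]$ denotes expectation. We call the adversary
{\em $(\Gamma,\zeta)$-effective} if, for every such $H$,
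\[
\bigl|Q_+[H(\omega)]-Q_-[H(\omega)]\bigr|\le\Gamma\gamma(H)+\zeta.
\]
\end{Definition}

Effectiveness says that a function of one symbol can tell the two spins apart
only if the adversary is able to lower it.

\begin{Lemma} \label{lem:russo}
Let $t\ge1$, and suppose that $|\E^+g-\E^-g|\le K\,I(g)$ for all
$g:\{\pm1\}^{L_t}\to\mathbb R$. Then, for every $f:\Omega^{L_t}\to[-1,1]$, a
$(\Gamma,\zeta)$-effective local adversary has a strategy for which
\[
|\E[\sigma_of(\xi)]|\le K\Bigl(\frac{\Gamma+1}{q}+\zeta|L_t|\Bigr).
\]
\end{Lemma}

\begin{proof}
For $B\subset L_t$, let $F_B$ be the minimum of $f(\xi)$ subject to
$\xi_x\in A_x$ for $x\in B$ and $\xi_x=\omega_x$ for $x\notin B$. For
$0\le u\le1$, strategy $u$ puts each leaf in $B$ independently with probability
$u$, and outputs a minimizer. Let
\[
g_u(\sigma_{L_t})=\E[F_B\mid\sigma_{L_t}],\qquad\Phi(u)=\E[F_B].
\]
The function $\Phi$ is a polynomial that maps $[0,1]$ into $[-1,1]$. By the
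mean value theorem we may fix $u$ such that
\begin{equation} \label{eq:flat}
-\Phi'(u)\le2.
\end{equation}

For a leaf $x$ and $a\in\Omega$, let $H_x(a)$ be the minimum of $f(\xi)$ when
$\xi_x=a$ and the other coordinates are constrained as above. The random
function $H_x$ is determined by $B\setminus\{x\}$ and the pairs at the other
leaves. Given the spins of the other leaves, it is independent of
$(\sigma_x,A_x,\omega_x)$. We have
\[
F_{B\setminus\{x\}}=H_x(\omega_x),\qquad
F_{B\cup\{x\}}=\min_{a\in A_x}H_x(a).
\]
The Margulis--Russo formula now gives
\[
-\Phi'(u)=\sum_{x\in L_t}\E\bigl[F_{B\setminus\{x\}}-F_{B\cup\{x\}}\bigr]
=\sum_{x\in L_t}\E[\gamma_{\sigma_x}(H_x)].
\]
Given $H_x$ and the spins of all other vertices, $\sigma_x$ takes each value
with probability at least $q$. The gains are nonnegative, so (\ref{eq:flat})
implies
\begin{equation} \label{eq:gains}
\sum_{x\in L_t}\E[\gamma(H_x)]\le\frac2q.
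\end{equation}

We compare this sum with the total influence of $g_u$. Conditioning on whether
$x\in B$, we find
\[
g_u(\sigma_{L_t}^{x\pm})
=\E\bigl[Q_{\pm}[H_x(\omega)]-u\gamma_{\pm}(H_x)
\bigm|\sigma_{L_t\setminus\{x\}}\bigr].
\]
By effectiveness, $\E|D_xg_u|\le(\Gamma+1)\E[\gamma(H_x)]+\zeta$. Summing over
$x$ and using (\ref{eq:gains}),
\[
I(g_u)\le\frac{2(\Gamma+1)}q+\zeta|L_t|.
\]
Under strategy $u$ we have $\E[\sigma_of(\xi)]=\frac12(\E^+g_u-\E^-g_u)$, and
the lemma follows from the hypothesis applied to $g_u$.
\end{proof}

\begin{Lemma} \label{lem:corr}
Under the hypothesis of Lemma~\ref{lem:russo} on the $d$-ary tree, the
corruption model satisfies
\[
\Adv_t(\rho)\le\frac{2K}{q\rho}.
\]
In fact there is a single strategy, which sees only the leaf spins and the
exposed set, under which the laws of the data given $\sigma_o=1$ and given
$\sigma_o=-1$ are within total variation distance $2K/(q\rho)$.
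\end{Lemma}

\begin{proof}
Take $\Omega=\{\pm1\}$ and $\omega_x=\sigma_x$. Let $A_x=\Omega$ if $x$ is
exposed, and $A_x=\{\sigma_x\}$ otherwise. Then $\gamma(H)=\rho|H(1)-H(-1)|$,
so this adversary is $(1/\rho,0)$-effective. Lemma~\ref{lem:russo} gives the
first claim.

The estimators and the strategies of this adversary form compact convex sets of
finite dimension, and $\E[\sigma_of]$ is bilinear. By the minimax theorem, one
strategy achieves the bound against all $f$. For a fixed strategy,
$\max_f\E[\sigma_of]$ is the total variation distance in question.
\end{proof}

\section{Impossibility below the threshold} \label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Theorem~\ref{thm:infl} and Lemma~\ref{lem:kappa}, we may take
$K=e^{-\eta t/3}$ in Lemma~\ref{lem:corr}. For large $d$ we have $2/q\le5$.
This proves the first claim.

For the second, regard the vertices of height $h$ as the leaves of a tree of
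depth $t-h$. Let $\Omega=\{\pm1\}^{d^h}$. Let $A_x$ be the Hamming ball of
radius $1$ around the true configuration of the leaves below $x$, and let
$\omega_x$ be uniform in $A_x$.

Given $\sigma_x=1$, every configuration below $x$ has probability at least some
$c>0$ that does not depend on $t$. Thus if $a,a'\in\Omega$ differ in one
coordinate, then
\[
\gamma_+(H)\ge\frac{c}{|\Omega|}\,|H(a)-H(a')|.
\]
It follows that $\max H-\min H\le\Gamma\gamma(H)$, with
$\Gamma=d^h|\Omega|/c$. The adversary is therefore $(\Gamma,0)$-effective, and
Lemma~\ref{lem:russo} applies with $K=e^{-\eta(t-h)/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
For large $d$, (\ref{eq:kasym}) gives $\kappa(d)\le d^{-(1-\alpha)/2+\eta/2}$.
In the first case, Theorem~\ref{thm:infl} and Lemma~\ref{lem:corr} then give
$\Adv_t(\rho)\le5n^{-\eta/2}$.

In the second case, apply Lemma~\ref{lem:maj} with $r=\eps\theta$. By
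(\ref{eq:lambda}), $\lambda\le d^{(1-\alpha)/2+\eta/2}$. So
$\rho\max\{1,\lambda^t\}\le n^{-\eta/2}$, which is less than $r$ for large $t$.
The advantage of recursive majority is then at least $1-\eps-2n^{-\eta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}, part (1)]
Condition on the tree $T'$ formed by the first $t-1$ generations, and regard
$L_{t-1}$ as its set of leaves. For $x\in L_{t-1}$, let $U$ and $V$ be the
numbers of children of $x$ with spin $+1$ and $-1$. Given $\sigma_x$, these are
independent Poisson variables. Their means are $(dp,dq)$ if $\sigma_x=1$, and
$(dq,dp)$ if $\sigma_x=-1$.

At each $x$, the adversary will remove either none or all of the edges to
mutated children. This defines a local adversary with
$\Omega=\mathbb Z_{\ge0}^2$ and
\[
A_x=\begin{cases}
\{(U,V),\,(U,0)\}&\text{if }\sigma_x=1,\\
\{(U,V),\,(0,V)\}&\text{if }\sigma_x=-1.
\end{cases}
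\]
We let $\omega_x$ be uniform in $A_x$. Given $T'$, any estimator is a function
of the chosen symbols.

To check effectiveness, we compare both $Q_\pm[H(\omega)]$ with $H(0,0)$. We
have
\[
\gamma_+(H)=\tfrac12\,\E\bigl[\,|H(U,V)-H(U,0)|\bigm|\sigma_x=1\bigr],
\]
and so
\begin{equation} \label{eq:cut1}
\bigl|Q_+[H(\omega)]-H(0,0)\bigr|
\le\gamma_+(H)+\sum_{j\ge0}e^{-dp}\frac{(dp)^j}{j!}\,|H(j,0)-H(0,0)|.
\end{equation}
The symbol $(j,0)$ is also produced by a vertex of spin $-1$ all of whose $j$
children have mutated. The menu of such a vertex contains $(0,0)$. Hence
\begin{equation} \label{eq:cut2}
\gamma_-(H)\ge\frac12\sum_{j\ge0}e^{-d}\frac{(dq)^j}{j!}\,|H(j,0)-H(0,0)|.
\end{equation}
Fix $D>0$ and let $\tau=\P[\Pois(d)>D]$. We bound the terms of (\ref{eq:cut1})
with $j\le D$ by (\ref{eq:cut2}), and the remaining terms by $2\tau$. This
gives
\[
\bigl|Q_+[H(\omega)]-H(0,0)\bigr|
\le\gamma_+(H)+2e^d(p/q)^D\gamma_-(H)+2\tau.
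\]
The same holds with the two signs exchanged. So the adversary is
$(\Gamma,\zeta)$-effective, with
\[
\Gamma=1+2e^d(p/q)^D,\qquad\zeta=4\tau.
\]

Now let $t\to\infty$ with $d$ and $\theta$ fixed, and take $D=t/\sqrt{\log t}$.
Then $\Gamma=e^{o(t)}$. The Poisson tail bound $\tau\le(ed/D)^D$ gives
$\zeta d^{t}\to0$. Since $\E|L_{t-1}|=d^{t-1}$, Theorem~\ref{thm:infl} and
Lemmas~\ref{lem:gw} and~\ref{lem:russo} show that
\[
\Adv_t\le(3/4)^{t-1}+\beta^{t-1}\Bigl(\frac{\Gamma+1}q+\zeta d^{t-1}\Bigr)\to0.
\qedhere
\]
\end{proof}

\section{Trees of small degree} \label{sec:small}

For $d\ge3$, Theorem~\ref{thm:infl} is strong enough to pass the
Kesten--Stigum bound. For $d=2$ we give different weights to the two values of
the root.

\begin{Lemma} \label{lem:binary}
On the binary tree of depth $t$, every $f$ satisfies
\[
|\E^+f-\E^-f|\le\mu^t\min\{I^+(f)+2I^-(f),\;2I^+(f)+I^-(f)\}\le3\mu^tI(f),
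\]
where
\[
\mu=\max\Bigl\{\frac{\theta}{6pq},\;\frac{\theta}{p^2+2q^2}\Bigr\}.
\]
\end{Lemma}

\begin{proof}
The second inequality is clear, and so is the first one for $t=0$. For the
induction step, define $g$ and $J_i$ as in the proof of Theorem~\ref{thm:infl},
and put $J=J_1+J_2$. For $d=2$, identity (\ref{eq:identity}) reads
\[
\E^+f-\E^-f=\frac\theta2\sum_{i=1}^2\sum_{s_{-i}}D_ig(s).
\]
In exactly one of $s^{i+}$ and $s^{i-}$, the two children have the same spin.
We bound $|D_ig(s)|$ by the induction hypothesis, giving the weight $2$ to that
configuration. This yields
\[
|\E^+f-\E^-f|\le\mu^{t-1}\Bigl(\frac\theta2\bigl(J(+,-)+J(-,+)\bigr)
+\theta\bigl(J(+,+)+J(-,-)\bigr)\Bigr).
\]
On the other hand, each of $I^+(f)+2I^-(f)$ and $2I^+(f)+I^-(f)$ is at least
\[
3pq\bigl(J(+,-)+J(-,+)\bigr)+(p^2+2q^2)\bigl(J(+,+)+J(-,-)\bigr).
\]
Comparing coefficients completes the induction.
\end{proof}

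\begin{proof}[Proof of Theorem \ref{thm:alld}]
If $d\theta^2<1$, the advantage tends to $0$ even without corruption
\cite{BRZ,EKPS}. The numbers $\mu$ and $\kappa^*(d)$ are continuous in
$\theta$. By Theorem~\ref{thm:infl} and Lemmas~\ref{lem:corr}
and~\ref{lem:binary}, it remains to check at $\theta=d^{-1/2}$ that $\mu<1$ for
$d=2$, and that $\kappa^*(d)<1$ for $d\ge3$.

For $d=2$, the two terms in the definition of $\mu$ are $2\sqrt2/3$ and
$4\sqrt2/(9-2\sqrt2)$. Both are less than $0.95$.

The ratio in (\ref{eq:kstar}) is unchanged when $k$ is replaced by $d-1-k$. For
$d=3,4,5$ and $k\le(d-1)/2$ its values are
\[
\begin{array}{c|ccc}
 & k=0 & k=1 & k=2\\ \hline
d=3 & 5\theta/3 & 4\theta/3 & \\
d=4 & 4\theta/3 & 44\theta/27 & \\
d=5 & 11\theta/10 & 31\theta/20 & 41\theta/30
\end{array}
\]
and all of these are less than $1$.

For $d\ge6$, substitute $u=\theta v$ in (\ref{eq:kappa}). Then
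$(1-u^2)/(1-\theta^2)=1+(1-v^2)/(d-1)$, so
\[
\kappa(d)\le\frac1{\sqrt d-1}\int_0^1e^{(1-v^2)/2}\,dv
\le\frac{\sqrt e}{\sqrt d-1}\Bigl(1-\frac16+\frac1{40}\Bigr)
<\frac{1.42}{\sqrt6-1}<1. \qedhere
\]
\end{proof}

\section{Reconstruction of phylogenies from corrupted characters}
\label{sec:phylo}

The algorithm is that of \cite{M04}. It alternates between finding sibling
groups by correlations and estimating their parents by majority.

\begin{proof}[Proof of Theorem \ref{thm:phylo}]
(1) Order the children of every vertex by the smallest leaf label below them.
Then $\widehat Y_v$ can be computed from the data once the subtree below $v$ is
known. Let $\delta=\theta^2(1-\theta^2)/100$. As in the proof of
Theorem~\ref{thm:upper}, Lemma~\ref{lem:maj} provides $0<\rho\le\delta$ such
that $m_h\ge1/2$ and $r_h\le\rho$ for all $h$.

Take $k=C\log n$ with $C$ a large multiple of $\delta^{-2}$. By Hoeffding's
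inequality and a union bound, the following hold with probability at least
$1-1/n$.
\begin{itemize}
\item For all vertices $u,v$ of equal height, the average of $Y_uY_v$ over the
characters is within $\delta$ of its mean.
\item Every vertex is undecided in at most $2\delta k$ characters.
\end{itemize}
Neither event involves the choices of the adversary. When both hold, the
average of $\widehat Y_u\widehat Y_v$ is within $9\delta$ of $\E[Y_uY_v]$.

For distinct $u,v$ of height $h$, the mean $\E[Y_uY_v]$ equals $m_h^2\theta^2$
if they are siblings, and is at most $m_h^2\theta^4$ otherwise. These values
differ by at least $25\delta$. Comparing with their midpoint therefore
identifies all sibling groups at height $h$, and hence all subtrees of height
$h+1$. Induction on $h$ recovers the tree.

(2) Let $t\ge3$, and choose $u,v\in L_2$ with different parents. Exchanging the
subtrees rooted at $u$ and $v$ gives a second labeled tree. On both trees, let
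the adversary apply the strategy of Lemma~\ref{lem:corr} independently to these
two subtrees, in every character.

Let $\nu^{\pm}$ be the law of the output of this strategy when the root of the
subtree has spin $\pm1$. The total variation distance between $\nu^+$ and
$\nu^-$ is at most
\[
\Delta=\frac5\rho\,e^{-\eta(t-2)/3}.
\]
So the law of one corrupted character is within $2\Delta$ of the product of
$\nu^+\otimes\nu^+$ with the law of the remaining leaves. This product is the
same for the two trees. The two laws of the whole data set are thus within
$4k\Delta$ of each other. Success with probability $2/3$ on both trees requires
$4k\Delta\ge1/3$. Since $t=\log_dn$, this means $k=n^{\Omega(1)}$.
\end{proof}

\end{document}
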